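\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\lam}{\lambda}
\newcommand{\RR}{\widetilde R}
\newcommand{\tS}{\widetilde S}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title[Random walks with barriers]{A short proof of Ford's estimate for
random walks with barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ford's uniform estimate for the probability that a
random walk with a prescribed endpoint stays below a barrier. The walk is cut
in two at a time chosen by averaging, and the reflection principle is applied
to each piece in mean square. The proof needs only a third moment, and it
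removes one of Ford's two error terms.
\end{abstract}

\maketitle

\section{Introduction}

Consider a random walk $S_0=0$, $S_n=X_1+\cdots+X_n$, whose steps are
independent and have a common distribution of mean $0$ and variance $1$. Write
$$
T_n=\max(S_0,\ldots,S_n),\qquad \beta_u=\EE|X_1|^u .
$$
The limit law of $T_n/\sqrt n$ was determined by Erd\H os and Kac \cite{EK},
and Nagaev \cite{N} obtained the rate of convergence $O(n^{-1/2})$ when
$\beta_3<\infty$.

Our subject is the corresponding problem with the endpoint fixed, that is, the
estimation of
$$
R_n(x,y)=\PP[T_{n-1}<y \mid S_n=x].
$$
For continuous or lattice steps with $\beta_u<\infty$ for some $u>3$, Ford
\cite[Theorem~1]{F} proved that
\begin{equation}\label{ford}
R_n(y-z,y)=1-e^{-2yz/n}+O\left(\frac{y+z+1}{n}+\frac1{n^{(u-2)/2}}\right)
\end{equation}
uniformly for $0\le y,z\le M\sqrt n$, where $M$ is fixed. His argument rests on
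a series of pointwise bounds for the density of a walk which has not yet reached
the barrier. We shall see that no such bounds are needed.

\section{Two examples}\label{sec:examples}

Suppose first that the steps are $\pm1$. If $1\le y\le n$ and $y\equiv n\pmod
2$, the ballot theorem gives $R_n(y,y)=y/n$. The main term in \eqref{ford}
vanishes here, so the first error term cannot be replaced by one of smaller
order.

The second example is Brownian motion, which serves as the model for our proof.
Let
$$
g_m(s)=\frac{e^{-s^2/2m}}{\sqrt{2\pi m}},\qquad
H_m^y(w)=g_m(y-w)-g_m(y+w).
$$
By the reflection principle, $H_m^y(w)$, for $w>0$, is the density of paths that
stay below $y$ up to time $m$ and finish at distance $w$ from it. Throughout,
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(0,\infty)$, while
$\|\cdot\|_r$ is the norm of $L^r(\R)$. The functions $H_m^y$ are odd and
$g_m*g_l=g_{m+l}$. Hence, for $m+l=n$,
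\begin{equation}\label{glueH}
\langle H_m^y,H_l^z\rangle=\frac12\int_\R H_m^yH_l^z
=g_n(y-z)-g_n(y+z)=g_n(y-z)\bigl(1-e^{-2yz/n}\bigr).
\end{equation}
Since $\|g_m'\|_2=m^{-3/4}\|g_1'\|_2$, we also have, for $a,y\ge0$,
\begin{equation}\label{shift}
\|g_m(\cdot-a)-g_m\|_2=O(am^{-3/4}),\qquad \|H_m^y\|=O(ym^{-3/4}).
\end{equation}

\section{Statement of the main results}

Put $\phi(t)=\EE e^{itX_1}$. As in \cite{F}, we work under one of two
hypotheses.
\begin{itemize}
\item[(C)] $X_1$ has a density $f$, and $|\phi|^{n_0}$ is integrable for some
integer $n_0\ge1$.
\item[(L)] $X_1$ takes values in a lattice $\gamma+\lam\ZZ$, with $\lam$
maximal.
\end{itemize}
Under (C), let $f_n$ be the $n$-fold convolution of $f$, and set $\lam=1$ and
$\LL_n=\R$. After increasing $n_0$ by one, we may suppose that $f_n$ is bounded
and continuous for $n\ge n_0$. Under (L), set $f_n(x)=\PP[S_n=x]$, $f=f_1$,
$\LL_n=n\gamma+\lam\ZZ$ and $n_0=1$. For $y>0$ and $f_n(x)>0$ we then have
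$R_n(x,y)=\RR_n(x,y)/f_n(x)$, where
\begin{equation}\label{defR}
\RR_n(x,y)=\int_{s_1,\ldots,s_{n-1}<y}
f(s_1)f(s_2-s_1)\cdots f(x-s_{n-1})\,ds_1\cdots ds_{n-1},
\end{equation}
the integral being read as a sum under (L). Also $R_n(x,0)=0$, because
$T_{n-1}\ge0$. Constants implied by $O$ and $\ll$ depend on the law of $X_1$,
and on nothing else unless we say so.

\begin{thm}\label{main}
Suppose that (C) or (L) holds and that $\beta_3<\infty$. Fix $M>0$. For all
$n\ge1$ and $y,z\ge0$ such that $|y-z|\le M\sqrt n$ and $f_n(y-z)>0$,
$$
R_n(y-z,y)=1-e^{-2yz/n}+O\left(\frac{y+z+1}{n}\right),
$$
with a constant depending only on $M$ and the law of $X_1$.
\end{thm}

This contains \eqref{ford} for every $u>3$. It also shows that the fourth
moment, whose necessity is raised as a question in \cite[\S3]{F}, can be
dispensed with. For instance, the following immediate consequence is stated
there under the hypothesis $\beta_4<\infty$.

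\begin{cor}
Suppose that (C) or (L) holds and that $\beta_3<\infty$. If $n,y,z\to\infty$
with $y+z=o(\sqrt n)$ and $f_n(y-z)>0$, then $R_n(y-z,y)\sim 2yz/n$.
\end{cor}

The idea of the proof is that $\RR_n(y-z,y)$ is an inner product like
\eqref{glueH}, with one factor for the first $m$ steps and one for the last
$n-m$. It is therefore enough to approximate the two factors in $L^2$. Moreover,
$m$ is at our disposal, so it is enough to do this on average over $m$. The
averaging removes any need to know when the walk first crosses the barrier.

Several ingredients are borrowed. The comparison of mirror points in the first
passage decomposition is from \cite[Lemma~5.2]{F}, where the suggestion is
credited to Nevzorov. Denisov, Tarasov and Wachtel \cite{DTW1,DTW2} combine it
with smoothing to get sharp estimates, when $\beta_3<\infty$, for the
distribution function of a walk killed at a barrier. Cutting the walk and
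reversing its last piece is used for ballot theorems by Addario-Berry and Reed
\cite{ABR}. Grama and Xiao \cite{GX} use it, together with convolution of the
kernels $H_m^y$, to obtain local asymptotics under $2+\delta$ moments; their
error is larger than that of \eqref{ford} when $y$ and $z$ are of order
$\sqrt n$. For integer-valued walks, Tarasov \cite{T} has recently given
expansions in three separate ranges of $(y,z)$. What appears to be new here is
the use of the $L^2$ norm with an averaged cutting time. This replaces the
inequalities of Kozlov and of Pemantle and Peres quoted in \cite{F}, Theorems~2
and~3 of that paper, and its final summation over three ranges of crossing
times.

Section \ref{sec:density} recalls the classical local limit theorem, and Section
\ref{sec:formulas} records two exact formulas. The estimates involving the
barrier occupy Section \ref{sec:average}, and the theorem is deduced in Section
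\ref{sec:proof}. We take for granted only the central limit theorem and basic
Fourier analysis. From now on, (C) or (L) holds and $\beta_3<\infty$.

\section{Estimates for density functions}\label{sec:density}

To treat both cases at once, let $U=0$ under (C), and under (L) let $U$ be
uniform on $(-\lam,0]$ and independent of the walk. Denote by $p_k$ the density
of $S_k+U$. Thus $p_k=f_k$ under (C), while under (L) we have $p_k=f_k(x)/\lam$
on $(x-\lam,x]$ for each $x\in\LL_k$. The next lemma is textbook material (cf.\
\cite[Chapter~VII]{P}), and its proof is included for completeness.

\begin{lem}\label{llt}
For $k\ge n_0$,
$$
\sup|p_k-g_k|\ll k^{-1},\qquad \|p_k-g_k\|_2\ll k^{-3/4}.
$$
\end{lem}

\begin{proof}
Let $I=\R$ under (C) and $I=[-\pi/\lam,\pi/\lam]$ under (L), and put
$\Delta(t)=\phi(t)^k\mathbf 1_I(t)-e^{-kt^2/2}$. By Taylor's formula,
$\phi(t)=e^{-t^2/2}+O(|t|^3)$. So on a small fixed interval about $0$ we have
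$|\phi(t)|\le e^{-t^2/4}$ and $\Delta(t)\ll k|t|^3e^{-kt^2/4}$. On the rest of
$I$, $\sup|\phi|<1$ and $|\phi|^{n_0}$ is integrable. Therefore
$$
\|\Delta\|_1\ll k^{-1},\qquad \|\Delta\|_2\ll k^{-3/4}.
$$
Under (C), Fourier inversion and Plancherel's theorem complete the proof.

Under (L), inversion gives the first bound on $\LL_k$, and it extends to $\R$
because $g_k'\ll1/k$. The Fourier transform of $p_k$ is $\phi^k\psi$, where
$\psi(t)=(1-e^{-i\lam t})/(i\lam t)$. For $t\in I$ and integers $j\ne0$ we have
$\psi(t)-1\ll|t|$ and $\psi(t+2\pi j/\lam)\ll|t/j|$. As $|\phi|$ has period
$2\pi/\lam$,
$$
\|\phi^k\psi-\phi^k\mathbf 1_I\|_2^2\ll\int_I t^2|\phi(t)|^{2k}\,dt\ll k^{-3/2},
$$
and the second bound again follows from Plancherel's theorem.
\end{proof}

\section{Decomposition formulas}\label{sec:formulas}

For $y\ge0$, define the crossing time and, when it is finite, the overshoot by
$$
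\tau=\inf\{k\ge1:S_k\ge y\},\qquad \xi=S_\tau-y.
$$
By the density of a random variable $V$ \emph{on an event} $A$ we mean the
density of the measure $\PP[V\in\cdot\,,A]$. For $m\ge1$, let $q_m$ be the
density of $S_m+U$ on $\{\tau>m\}$. It vanishes on $[y,\infty)$, since $U\le0$.
The analogue of $H_m^y$ for the walk is
$$
Q_m^y(w)=q_m(y-w)\qquad(w>0).
$$
We write $\tQ_m^y$ for the same function formed with steps distributed as
$-X_1$. Note that $-X_1$ satisfies the same hypotheses as $X_1$.

\begin{lem}\label{passage}
Let $m\ge n_0$, and let $r_m$ be the density of $S_m+U$ on
$\{m-n_0<\tau\le m\}$. For almost every $s$,
$$
p_m(s)=q_m(s)+r_m(s)+\EE\bigl[p_{m-\tau}(s-y-\xi);\ \tau\le m-n_0\bigr].
$$
\end{lem}

\begin{proof}
Split according to the value of $\tau$. On $\{\tau=j\}$, where $j\le m-n_0$, we
have $S_m+U=y+\xi+(S_m-S_j+U)$. The last summand is independent of
$X_1,\ldots,X_j$ and has density $p_{m-j}$.
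\end{proof}

\begin{lem}\label{glue}
If $y>0$, $z\ge0$, $y-z\in\LL_n$ and $n=m+l$ with $m,l\ge1$, then
$$
\RR_n(y-z,y)=\lam\int_0^\infty Q_m^y(w)\,\tQ_l^z(w)\,dw.
$$
\end{lem}

\begin{proof}
The reversed walk $\tS_k=S_{n-k}-S_n$ $(0\le k\le l)$ is independent of
$S_1,\ldots,S_m$, and its steps are distributed as $-X_1$. The conditions
$T_{n-1}<y$, $S_n=y-z$ are equivalent to
$$
S_1,\ldots,S_m<y,\qquad \tS_1,\ldots,\tS_l<z,\qquad y-S_m=z-\tS_l .
$$
Under (L), both sides of the last equation lie in the lattice
$y-\LL_m=z+\LL_l$. The probability that the conditions hold with common value
$w$ is $\lam Q_m^y(w)\cdot\lam\tQ_l^z(w)$. Both factors are constant on
$[w,w+\lam)$, so summing over $w$ gives the formula. Under (C), make the
corresponding substitution $s_m=y-w$, $s_{n-k}=y-z+t_k$ $(1\le k<l)$ in
\eqref{defR}. For fixed $w>0$, the integral over $s_1,\ldots,s_{m-1}<y$ is
$Q_m^y(w)$, and the integral over $t_1,\ldots,t_{l-1}<z$ is $\tQ_l^z(w)$.
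\end{proof}

\section{Estimates on average}\label{sec:average}

All we need to know about the crossing is that the mean overshoot is bounded.
This fact is well known (see Mogul'skii \cite{M}, or \cite[Lemma~7.1]{F}), and
it can be proved directly by counting visits near the barrier.

\begin{lem}\label{over}
Uniformly in $y\ge0$, we have $\EE[\xi;\ \tau<\infty]\ll1$.
\end{lem}

\begin{proof}
For $a\ge0$ let
$$
G(a)=\sum_{k\ge0}\PP[\tau>k,\ S_k\ge y-a].
$$
By the central limit theorem, $\PP[S_N\ge\sqrt N]\ge1/7$ for all large $N$. Thus
there is a positive integer $N\ll1+a^2$ with $\PP[S_N\ge a]\ge1/7$. If $\tau>k$,
$S_k\ge y-a$ and $S_{k+N}-S_k\ge a$, then $k<\tau\le k+N$. By independence,
$$
G(a)\le7\sum_{k\ge0}\PP[k<\tau\le k+N]\le7N\ll1+a^2.
$$
If $\tau=k+1$, then $\tau>k$, $S_k\ge y-X_{k+1}$ and $0\le\xi\le X_{k+1}$.
Conditioning on $X_{k+1}$ and summing over $k$, we get
\[
\EE[\xi;\ \tau<\infty]\le\EE[X_1G(X_1);\ X_1\ge0]\ll\beta_1+\beta_3.\qedhere
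\]
\end{proof}

We can now prove the reflection principle in the form that we need.

\begin{lem}\label{reflect}
Uniformly in $y\ge0$ and $n\ge n_0$,
$$
\sum_{m=n_0}^n\|Q_m^y-H_m^y\|\ll n^{1/4}.
$$
\end{lem}

\begin{proof}
For $h\in L^2(\R)$ and $w>0$, put $Dh(w)=h(y-w)-h(y+w)$. Then
$$
\|Dh\|\le2\|h\|_2,\qquad Dq_m=Q_m^y,\qquad Dg_m=H_m^y.
$$
Since $g_k$ is even, $D$ annihilates $g_k(\cdot-y)$. So for $k\ge n_0$ and
$a\ge0$, Lemma \ref{llt} and \eqref{shift} give
$$
\bigl\|D\bigl(p_k(\cdot-y-a)\bigr)\bigr\|\le2\|p_k(\cdot-a)-g_k\|_2
\ll(1+a)k^{-3/4}.
$$
Apply $D$ to the formula of Lemma \ref{passage}. By Minkowski's inequality,
$$
\|Q_m^y-H_m^y\|\ll\|p_m-g_m\|_2+\|r_m\|_2
+\EE\bigl[(1+\xi)(m-\tau)^{-3/4};\ \tau\le m-n_0\bigr].
$$
Now sum over $m$, taking the sum inside the expectation. By Lemmas \ref{llt} and
\ref{over}, the first and third terms contribute
$$
\ll\bigl(1+\EE[\xi;\ \tau<\infty]\bigr)\sum_{k=1}^nk^{-3/4}\ll n^{1/4}.
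$$
For the second term, $0\le r_m\le p_m\ll m^{-1/2}$ implies
$\|r_m\|_2^2\ll m^{-1/2}\|r_m\|_1$, and
$\sum_m\|r_m\|_1=\sum_m\PP[m-n_0<\tau\le m]\le n_0$. By the Cauchy--Schwarz
inequality,
\[
\sum_{m=n_0}^n\|r_m\|_2\ll\Bigl(n_0\sum_{m=1}^nm^{-1/2}\Bigr)^{1/2}
\ll n^{1/4}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Put $x=y-z$. Both $R_n(x,y)$ and $1-e^{-2yz/n}$ lie in $[0,1]$, and both vanish
when $y=0$. We may therefore suppose that $y>0$ and that $n\ge3n_0$ is large in
terms of $M$ and the law of $X_1$.

Apply Lemma \ref{reflect} to $X_1$ with barrier $y$, and to $-X_1$ with barrier
$z$. This gives
$$
\sum_{n/3\le m\le2n/3}
\Bigl(\|Q_m^y-H_m^y\|+\|\tQ_{n-m}^z-H_{n-m}^z\|\Bigr)\ll n^{1/4}.
$$
The smallest term of this sum, $\varepsilon$ say, is $O(n^{-3/4})$. Fix the
corresponding $m$ and let $l=n-m$. By the Cauchy--Schwarz inequality and
\eqref{shift},
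$$
\bigl|\langle Q_m^y,\tQ_l^z\rangle-\langle H_m^y,H_l^z\rangle\bigr|
\le\varepsilon\bigl(\|H_m^y\|+\|H_l^z\|+\varepsilon\bigr)
\ll\frac{y+z+1}{n^{3/2}}.
$$
In view of Lemma \ref{glue} and \eqref{glueH}, this says that
\begin{equation}\label{final}
\RR_n(x,y)=\lam g_n(x)\bigl(1-e^{-2yz/n}\bigr)
+O\left(\frac{y+z+1}{n^{3/2}}\right).
\end{equation}
Lemma \ref{llt} gives $\lam g_n(x)=f_n(x)+O(1/n)$, and
$$
1-e^{-2yz/n}\le\min(1,2yz/n)\le\sqrt{2yz/n}\le(y+z)/\sqrt n.
$$
Hence \eqref{final} remains true with $f_n(x)$ in place of $\lam g_n(x)$.
Finally, since $|x|\le M\sqrt n$ and $n$ is large, Lemma \ref{llt} shows that
$f_n(x)\gg n^{-1/2}$, with a constant depending on $M$. Dividing by $f_n(x)$
proves the theorem. \qed

\end{document}
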